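\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rn}{\mathrm{rn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}

\title{The exact threshold for radio graceful Hamming graphs\\ over large alphabets}
\author{Claude}
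\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is radio graceful if its vertices can be numbered consecutively so that, for any two of them, their distance plus the difference of their numbers exceeds the diameter. Niedzialomski showed that the Hamming graph $K_q^d$, $q\ge3$, is radio graceful for $d\le q$ and is not for $d>q(q^2-1)/6$, and asked what happens in between. We obtain the following results.
\begin{enumerate}
\item For every sufficiently large $q$, the graph $K_q^d$ is radio graceful if and only if $8d<9(q-1)^2$. The condition is necessary for every $q\ge2$. This answers the question for all but finitely many pairs $(q,d)$.
\item Far above this threshold, when $q\to\infty$ and $d/q^2\to\infty$, the radio number of $K_q^d$ is $(\frac89+o(1))\,d\,q^{d-2}$.
\end{enumerate}
The proofs adapt the method of Ge, Xu, Zhang and Zhang for function-correcting codes, which pairs a double count on a window of optimal length with a Gray ordering of a systematic linear code.
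\end{abstract}

\section{Introduction}
\subsection{Background}
Transmitters that stand close together must use frequencies that lie far apart. Hale~\cite{Hale} turned this requirement into a family of graph labeling problems. The version of Chartrand, Erwin, Harary and Zhang~\cite{CEHZ} constrains every pair of vertices.

\begin{defn}
A \emph{radio labeling} of a connected graph $G$ is a map $f$ from $V(G)$ to the positive integers such that
\[
|f(x)-f(y)|+\dist(x,y)\ge \mathrm{diam}(G)+1\qquad\text{for all }x\ne y.
\]
The \emph{radio number} $\rn(G)$ is the least possible value of $\max f$. The graph is \emph{radio graceful} if $\rn(G)=|V(G)|$.
\end{defn}

Radio labelings are injective, so the radio graceful graphs are those on which no frequency is wasted. The first examples of arbitrarily large diameter were found by Niedzialomski~\cite{N12,N16} among the \emph{Hamming graphs} $K_q^d$. Such a graph has vertex set $\Z_q^d$, and its metric is the Hamming distance. She posed the following problem in~\cite[Section 4]{N12}.

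\begin{ques}\label{q:main}
For which $d$ with $q<d\le q(q^2-1)/6$ is $K_q^d$ radio graceful?
\end{ques}

\textbf{Notations.} We write $[a,b]$ for the set of integers between $a$ and $b$. The unit vectors are $\ee_i$, and $\boldsymbol1$ is the all-one vector. For $\xx,\yy\in\Z_q^d$, let $\agr(\xx,\yy)=d-\dist(\xx,\yy)$ be the number of coordinates in which they agree. Throughout,
\[
d_q:=\left\lfloor\frac{9(q-1)^2-1}{8}\right\rfloor,
\]
so that $d\le d_q$ is the same as $8d<9(q-1)^2$.

\subsection{Equivalent reformulation}
List the vertices by increasing label. Then $K_q^d$ is radio graceful exactly when $\Z_q^d$ has an ordering $\xx_0,\xx_1,\dots$ with
\begin{equation}\label{eq:graceful}
\agr(\xx_p,\xx_{p+\Delta})\le\Delta-1\qquad\text{for all $p$ and all }\Delta\ge1.
\end{equation}
We call such an ordering \emph{graceful}, and we call $\Delta$ the \emph{lag}. The ordering is \emph{cyclic} if~\eqref{eq:graceful} also holds with indices taken modulo $q^d$. Lags $\Delta>d$ impose no condition.

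Condition~\eqref{eq:graceful} says that $\dist(\xx_i,\xx_j)+|i-j|\ge d+1$ for $i\neq j$. The same inequality, with $2t+1$ on the right, describes the redundancy vectors of a function-correcting code for the Hamming weight~\cite{LBWY}. Ge, Xu, Zhang and Zhang~\cite{GXZZ} nearly determined the redundancy of these codes in the binary case. For the lower bound they sum the inequality over a window of consecutive indices and optimize the length of the window. For the construction they run through a systematic linear code in Gray order, so that each step disturbs one information coordinate and the term $|i-j|$ pays for it. We use both ideas. The additional difficulties are that our sequence must contain every vector, and that at the threshold it has almost no room to spare.

\subsection{Known results}
\begin{theorem}[\cite{N12,N16}]\label{thm:known}
Let $q\ge3$. The graph $K_q^d$ is radio graceful if $1\le d\le q$, and is not radio graceful if $d>q(q^2-1)/6$.
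\end{theorem}

Kohen~\cite{Kohen} found a graceful ordering of $K_3^4$, the smallest case left open, and extended the negative statement to products of complete graphs of different orders. For such products, DeVito, Niedzialomski and Warren~\cite{DNW} treated diameter three. A.~and R.~Niedzialomski~\cite{NN} proved gracefulness whenever the order of each factor is at least the diameter. Khennoufa and Togni~\cite{KT} determined $\rn(K_2^d)$ by means of generalized Gray codes. As far as we know, neither bound of Theorem~\ref{thm:known} had been improved for large $q$; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Source & Radio graceful & Not radio graceful\\ \hline
\cite{N12,N16} & $d\le q$ & $d>q(q^2-1)/6$\\ \hline
\cite{Kohen} & $(q,d)=(3,4)$ & --\\ \hline
This paper & $d<\frac98(q-1)^2$, $q$ large & $d\ge\frac98(q-1)^2$, all $q$\\ \hline
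\end{tabular}
\caption{Results on the radio gracefulness of $K_q^d$.}\label{tab}
\end{table}

\section{Our contributions}
\subsection{Radio gracefulness}
We first lower the cubic bound to a quadratic one.

\begin{theorem}\label{thm:nec}
Let $q\ge2$. If $K_q^d$ is radio graceful, then $d\le d_q$.
\end{theorem}

Our main result is that this bound is exact for large $q$.

\begin{theorem}\label{thm:suff}
There is $q_0$ such that $K_q^d$ is radio graceful for all $q\ge q_0$ and $1\le d\le d_q$. For $d=d_q$ the graceful ordering can be taken cyclic.
\end{theorem}

Only pairs with $q<q_0$ and $q<d\le d_q$ are left undecided, and there are finitely many of them. Part of the construction is probabilistic, and we do not compute $q_0$.

\subsection{Radio number}
The same arguments give the radio number far above the threshold.

\begin{theorem}\label{thm:rn}
Let $q\ge q_0$, $d>d_q$ and $D=\lfloor3q/2\rfloor$. Then
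\[
\frac{d(D-q)}{\binom{D+1}{3}}\,(q^d-D+1)\le\rn(K_q^d)\le\left\lceil\frac d{d_q}\right\rceil q^d.
\]
In particular, $\rn(K_q^d)=(\frac89+o(1))\,d\,q^{d-2}$ as $q\to\infty$ and $d/q^2\to\infty$.
\end{theorem}

\medskip
\noindent\textbf{Structure of this paper.} Section~\ref{sec:lower} contains the double count. Section~\ref{sec:upper} first reduces Theorem~\ref{thm:suff}, through Gray codes, to the existence of one word of polynomial length, and then constructs that word. Section~\ref{sec:end} gives a consequence for function-correcting codes and two open problems.

\section{Lower bounds on the radio number: Proof of Theorem~\ref{thm:nec}}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:nec} and of the lower bound in Theorem~\ref{thm:rn}]
Since $d_q\ge1$, we may assume $d\ge2$. Put $D=\lfloor3q/2\rfloor\le q^d$. Fix a radio labeling, and take $D$ vertices that are consecutive in the order of their labels $f_1<\dots<f_D$. In each coordinate at least $D-q$ pairs of these vertices agree. Hence
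\begin{equation}\label{eq:window}
\sum_{i<j}(f_j-f_i)\ge d(D-q)+\binom D2 .
\end{equation}
If the labels are consecutive integers, the left side is $\binom{D+1}3$, and so $d\le\binom D3/(D-q)$. This quotient is $(9(q-1)^2-1)/8$ for even $q$ and $(9(q-1)^2-4)/8$ for odd $q$. Its integer part is $d_q$ in both cases.

For an arbitrary labeling, add up~\eqref{eq:window} over all $q^d-D+1$ windows. On the left, each difference of two successive labels has total coefficient at most $\sum_{r=1}^{D-1} r(D-r)=\binom{D+1}3$. This gives the lower bound in Theorem~\ref{thm:rn}.
\end{proof}

A window of length $q+1$ would return the bound of Theorem~\ref{thm:known}.

\section{Upper bounds on the radio number via constructions}\label{sec:upper}
From now on $q$ is large and $m:=\lceil3q/2\rceil-1$.

\subsection{Basics}
The \emph{modular Gray code} \cite[Section 7.2.1.1]{Knuth} is a cyclic ordering $\cc_0,\dots,\cc_{q^k-1}$ of $\Z_q^k$ in which $\cc_{\rho+1}-\cc_\rho$ is always a unit vector. This unit vector is the first one whenever $q\nmid\rho+1$.

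We study an ordering one coordinate at a time, as a word $w=w_0w_1\cdots$ over $\Z_q$. Position $p=rq+u$, with $u\in[0,q-1]$, lies in \emph{round} $r$ and has \emph{offset} $u$. Put
\[
N_w(u,\Delta)=|\{p\equiv u\!\!\pmod q:\ w_p=w_{p+\Delta}\}|.
\]
A \emph{link} is a pair of positions $(p,p+j)$ holding two successive occurrences of a letter. It has \emph{length} $j$ and \emph{type} $(u,j)$, where $u$ is the offset of $p$.

\begin{defn}
A \emph{piece of length $L$} is a word with rounds $0,\dots,L$ such that
\begin{enumerate}[(P1),leftmargin=*]
\item each of the rounds $0$ and $L$ contains every letter once;
\item every link has length at most $m$, and two links with a common position have total length greater than $m$;
\item links that start in round $0$ or end in round $L$ have length at least $0.9q$.
\end{enumerate}
\end{defn}

By (P2), $N_w(u,j)$ counts the links of type $(u,j)$ when $j\le m$. We \emph{glue} two pieces by renaming the letters of the second so that its first round equals the last round of the first, and then identifying these rounds. The result is a piece, and each of its links lies in one of the two parts.

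A type $(u,j)$ with $j\le m$ has \emph{advance} $\lfloor(u+j)/q\rfloor\in\{0,1,2\}$. It is \emph{central} if its advance is $1$ and $|j-q|\le q/10$. It is \emph{inner} if moreover $|j-q|\le q/20$. A permutation $\pi$ of $[0,q-1]$ with $|\pi(u)-u|\le q/10$ for all $u$ is regarded as the piece of length $1$ with links $(u,q+\pi(u))$. We call $\pi$ inner if all these links have inner types.

Let $z=z_0\cdots z_{q-1}$ be the round $0,1,-1,2,-2,\dots$. The positions in $z$ of any two consecutive residues differ by at most $2$. So the two-round word formed by $z$ and $z+1$ is an inner permutation, which we denote by $\gamma$. The word formed by two copies of $z$ is the identity $\id$.

We use Chernoff's inequality in the following form. Suppose that variables with values in $[0,\kappa]$ are exposed one at a time, and that their conditional expectations always add up to at most $\mu$. Then, for $0<\theta\le1$, their sum exceeds $(1+\theta)\mu$ with probability at most $\exp(-\theta^2\mu/3\kappa)$. If they are independent, their sum is within $\theta\mu$ of its mean except with at most twice this probability. In all applications $\theta$ and $\kappa$ are constants and $\mu=\Omega(q)$, so a union bound over polynomially many events is available.

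\subsection{General framework via Gray codes}
The following word, which we call a \emph{track}, is constructed in Section~\ref{sec:track}.

\begin{prop}\label{prop:track}
There is $c>0$ such that for all large $q$ and all $T$ with $q/2\le T\le d_q-7$, there is a piece $w$ of length $T$ whose first and last rounds equal $z$ and which satisfies, for every offset $u$,
\begin{align}
N_w(u,j)+6N_{\id}(u,j)+N_\gamma(u,j)&\le j-1 &&\text{for }1\le j\le m,\label{eq:T1}\\
N_w(u,\Delta)&\le(1-c)\Delta &&\text{for }m<\Delta\le2q^2.\label{eq:T2}
\end{align}
\end{prop}

Most coordinates of our ordering will read the track with different delays, as in single-track Gray codes~\cite{HPB}. The others will move in rounds of $q$ vectors with one coordinate shifted per round, a device that already appears in~\cite{N16}.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
If $d\le q-3$, let $(\cc_\rho)$ be the modular Gray code on $\Z_q^{d-1}$ and put
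\begin{equation}\label{eq:clock}
\xx_{\rho q+u}=z_u\boldsymbol1+(0,\cc_\rho).
\end{equation}
This lists $\Z_q^d$. Every coordinate is glued from copies of $\id$ and $\gamma$, so no agreement occurs at a lag below $q-2$. As $d\le q-3$, the ordering is graceful.

Now let $q-2\le d\le d_q$ and $T=d-7$. Take a track $w$ of length $T$, with rounds $w^{(0)},\dots,w^{(T)}$. We first build a cyclic sequence of $q^5$ rounds. Its coordinates $1,\dots,6$ are given by~\eqref{eq:clock}, with the Gray code on $\Z_q^5$. In each round the other $T+1$ coordinates have distinct \emph{states} in $[0,T]$, and the coordinate in state $s$ displays $w^{(s)}$. Step $\rho$, from round $\rho$ to round $\rho+1$, is of one of two kinds.
\begin{itemize}
\item An \emph{A-step} fixes state $T$ and sends every other state $s$ to $s+1\bmod T$.
\item A \emph{B-step} sends every state $s$ to $s+1\bmod(T+1)$.
\end{itemize}
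In either case the coordinate in state $T$ \emph{rests}, that is, it displays $z$ twice. The coordinate in state $s<T$ passes from $w^{(s)}$ to $w^{(s+1)}$.

A block of $T$ A-steps restores all states, and so does a block of $T+1$ B-steps. Start with blocks of kinds B, B, A, B, and continue with further blocks up to a total of exactly $q^5$ steps. This is possible because $T<2q^2$ and every integer above $T^2$ is a nonnegative combination of $T$ and $T+1$.

Each coordinate $i\ge7$ rests at three steps of the form $\rho$, $\rho+T+1$, $\rho+3T+2$. Since $\gcd(T+1,2T+1)=1$, one of them is not congruent to $-1$ modulo $q$. Call it $\rho_i$. At step $\rho_i$ coordinate $i$ performs $\id$ and coordinate $2$ performs $\gamma$. The steps $\rho_i$ are distinct, because only one coordinate rests at a time.

Let $\mathcal C$ be the systematic linear code generated by $\gv_i=\ee_i-\ee_2$ for $7\le i\le d$. It is the kernel of
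\[
\varphi(\xx)=(x_1,\ x_2+x_7+\dots+x_d,\ x_3,\ x_4,\ x_5,\ x_6).
\]
Every state is occupied once in each round, so along our sequence $x_7+\dots+x_d$ depends only on the offset $u$. The offset is determined by $x_1=z_u$. Hence $\varphi$ maps the $q^6$ terms bijectively onto $\Z_q^6$, and the sequence meets every coset of $\mathcal C$ exactly once.

We now run through $\mathcal C$ in Gray fashion. For $i=7,\dots,d$ in turn, cut the current cyclic sequence at one occurrence of step $\rho_i$, and join its translates by $\boldsymbol0,\gv_i,\dots,(q-1)\gv_i$ into one cycle. The final cycle $(\xx_p)$ lists $\Z_q^d$. It repeats the original sequence with a codeword added, and this codeword changes only by an increment $\gv_i$ at some occurrences of step $\rho_i$. At such a step coordinate $i$ performs $\gamma$ and coordinate $2$ performs $\id$, so the two have merely exchanged roles.

Thus every coordinate of the final cycle is glued from copies of $w$, $\id$ and $\gamma$. At every step six coordinates perform $\id$ and one performs $\gamma$. For each $s\in[0,T-1]$, one further coordinate passes from round $s$ to round $s+1$ of a copy of $w$.

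\begin{claim}
The cycle $(\xx_p)$ satisfies~\eqref{eq:graceful}.
\end{claim}
\begin{poc}
Let $p$ have offset $u$. If $\Delta\le m$, then by (P2) an agreement between $\xx_p$ and $\xx_{p+\Delta}$ is a link starting at $p$. The number of these is $N_w(u,\Delta)+6N_\id(u,\Delta)+N_\gamma(u,\Delta)$, so~\eqref{eq:T1} applies.

Let $m<\Delta\le d$. At most $\Delta/q+1$ steps separate the two positions, and at each step one coordinate finishes a copy of $w$. Hence at most $\Delta/q+3$ coordinates are in state $0$ or $T$ in some round of this period. Each of the remaining coordinates $i\ge7$ stays inside a single copy of $w$, and they start from different rounds of $w$. By~\eqref{eq:T2},
\[
\agr(\xx_p,\xx_{p+\Delta})\le N_w(u,\Delta)+(\Delta/q+3)+6\le\Delta-1.\qedhere
\]
\end{poc}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rn}]
Let $s=\lceil d/d_q\rceil\ge2$, and let $(\xx_p)$ be a cyclic graceful ordering of $\Z_q^{d_q}$. Let $\yy_p$ consist of the first $d$ coordinates of $s$ copies of $\xx_p$. For each $\cc\in\Z_q^{d-d_q}$, taken in Gray order, list the vectors $\yy_p+(\boldsymbol0,\cc)$. Give the resulting list of $\Z_q^d$ the labels $1,1+s,1+2s,\dots$.

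Between two terms at lag $\Delta\le d_q$, the vector $\cc$ changes in at most one coordinate. So they agree in at most $s(\Delta-1)+1\le s\Delta-1$ coordinates. For $\Delta>d_q$ we have $d\le s\Delta-1$. Hence this is a radio labeling.
\end{proof}

\subsection{Selection of the desired track: Proof of Proposition~\ref{prop:track}}\label{sec:track}
We first fix the link types that may be used. Put $n_j=j-1$ for $1\le j\le m$, with the following exceptions.
\begin{itemize}
\item If $q\equiv3\pmod4$, then $n_m=(m-2)/2$.
\item If $q\equiv1\pmod4$, then $n_{m-1}=m-2-(q-1)/4$ and $n_m=q-2$.
\end{itemize}
Direct summation shows that in all cases
\begin{equation}\label{eq:profile}
\sum_jn_j=d_q,\qquad\sum_jjn_j=qd_q,\qquad n_j\le j-1,\qquad n_{m-1},n_m\ge q/2.
\end{equation}
We have a supply of $n_j$ \emph{tokens} of each type $(u,j)$, and every link of a piece spends one token of its type. Two quantities are under control as pieces are removed from the supply.
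\begin{enumerate}[(I1),leftmargin=*]
\item Initially $d_q$ tokens start, and $d_q$ tokens end, at each offset. A piece of length $L$ lowers all these numbers by exactly $L$.
\item Tokens of advance $0$ and of advance $2$ are equally numerous. Initially the sum of $1-\text{advance}$ over all tokens is $\sum_jn_j(q-j)=0$, and the same sum over the links of a piece is $Lq-Lq=0$.
\end{enumerate}

The plan is in the spirit of the absorbing method~\cite{RRS}. We spend most tokens on random pieces while keeping a reserve, then spend all remaining non-central tokens, and finally split the rest into permutations. Fix a sufficiently small rational $a>0$ and put $\eps=a^3$. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ next to the letters $a$ and $\eps$ are absolute.

\subsubsection{Spending most of the tokens}
\begin{lemma}\label{lem:bulk}
There is a constant $L\ge8$ such that for large $q$ there is a family of at most $aq^2$ pieces of length $L$ with the following properties. Here $N_1$ is the sum of $N_w$ over the family, and $\lambda(u,j)=n_j-N_1(u,j)$.
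\begin{enumerate}[\upshape(B1),leftmargin=*]
\item Always $\lambda(u,j)\ge0$. Moreover $\lambda(u,j)\ge aq/10$ if $j\ge0.75q$, and $\lambda(u,j)\ge q/600$ for inner types.
\item We have $\lambda(u,j)\le\eps q$ if $j\le0.6q$, and $\lambda(u,j)\le q/250$ for central types. For non-central types with $j\le(1.5-\eps)q$ we have $\lambda(u,j)\le aq$.
\item We have $N_1(u,\Delta)\le\Delta-aq/10$ if $m<\Delta<1.55q$, and $N_1(u,\Delta)\le0.975\Delta$ if $\Delta\ge1.55q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on a coarse time scale with $K$ units per round, where $K$ is a multiple of $60$ that is large in terms of $\eps$. Put $M=3K/2-2$ and $b=K/12$.

\emph{Step 1: weighted paths.} An \emph{edge} is a pair of integers $e=(t,t+x)$ with length $x\in[4,M]$. A \emph{path} is a sequence of edges, each starting where the previous one ends, in which any two consecutive lengths satisfy $x+y\ge M+4$. This says that $3K-x-y$ also lies in $[4,M]$.

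Two functions describe the reserve. Let $A(x,y)=1$ if $x$, $y$ and $3K-x-y$ all lie in $[0.7K,M]$, and let $A(x,y)=0$ otherwise. Then $A(x):=\sum_yA(x,y)$ vanishes for $x<0.7K$ and lies between $0.1K$ and $0.8K$ for $x\in[0.7K,M]$. For $e=(rK+v,(r+1)K+v')$ with $v,v'\in[0,K-1]$, put
\[
B(e)=\mathbf1_{|v-v'|\le b}+\mathbf1_{v+v'<b}+\mathbf1_{v+v'>2K-2-b},
\]
and put $B(e)=0$ for all other edges. This function is symmetric in $v,v'$, is at most $2$, and is positive exactly when $|v-v'|\le b$. Its sum over the edges leaving any integer is $2b+1$, and likewise for entering edges.

Give a path $(e,f)$ with lengths $x,y$ the positive weight
\[
\omega(e,f)=1-aA(x,y)-B(e)B(f)/100 .
\]
The sum of these weights over all successors of $e$, or over all predecessors of $e$, is
\begin{equation}\label{eq:omega}
\omega(e):=x-3-aA(x)-(2b+1)B(e)/100\ \ge\ 0.95(x-3).
\end{equation}
The edges leaving an integer have a total weight $Z\le9K^2/8$ that does not depend on the integer, and the entering edges have the same total. Averaged over the starting point modulo $K$, the weighted mean length of an edge is $K$. For the terms $x-3$ and $A(x)$ this follows from the symmetry among $x$, $y$ and $3K-x-y$. For $B$ it follows from the symmetry in $v,v'$.

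For longer paths put
\[
\omega(e_1,\dots,e_r)=\prod_{i=1}^{r-1}\omega(e_i,e_{i+1})\Big/\prod_{i=2}^{r-1}\omega(e_i).
\]
Summing over the first or the last edge gives the weight of the shorter path. Let $U(t,t')$ be the total weight of the paths from $t$ to $t'$, and write $s=t'-t$. For $0\le s\le M+3$, the value $U(t,t')$ is given by~\eqref{eq:omega} if $4\le s\le M$, and is $0$ otherwise.

\begin{claim}\label{cl:U}
If $s>M$, then $U(t,t')\le0.9M+0.1s$. If also $s\le2K$, then $U(t,t')\le0.9M+0.1s-0.1aK$.
\end{claim}
\begin{poc}
We may assume $s\ge M+4$. Suppose first that $s\le2M$, so that only paths with two or three edges occur. There are $2M+1-s$ paths with two edges, each of weight at most $1$. If $s\le2K$, the term involving $A$ lowers their total weight by $aA(3K-s)\ge0.1aK$. In a path with three edges the middle length $y$ is at least $2M+8-s$, which leaves at most $s-M-1$ values. For each $y$ there are at most $y-3$ paths, each of weight at most $1/(0.95(y-3))$. Since $2M+1-s+1.1(s-M-1)\le0.9M+0.1s$, both bounds follow.

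Now let $s>2M$, so that every path has $r\ge3$ edges. It is determined by $P=(e_2,\dots,e_{r-1})$, and its weight is at most
\[
\frac{\omega(P)}{\omega(e_2)\omega(e_{r-1})}\le\frac12\left(\frac{\omega(P)}{\omega(e_2)^2}+\frac{\omega(P)}{\omega(e_{r-1})^2}\right).
\]
The edge $e_{r-1}$ starts before $t'-M$ and ends at or after $t'-M$. So no possible $P$ is a proper initial segment of another, and those with a given first edge $e_2$ have total weight at most $\omega(e_2)$. The edge $e_2$ starts at or before $t+M$ and ends at or after $t+M+4$, so it has at most $x-3$ positions for each length $x$. By~\eqref{eq:omega}, the sum of $\omega(P)/\omega(e_2)^2$ is at most $M/0.95$. The second sum is bounded in the same way. Thus $U(t,t')\le1.1M\le0.9M+0.1s$.
\end{poc}

\emph{Step 2: trajectories.} Let $R=4K^2$, and identify paths that differ by a translation by a multiple of $K$. Form a directed multigraph whose vertices are the paths with $R$ edges. Each path with $R+1$ edges joins its initial part to its final part, with multiplicity proportional to its rational weight. In-degrees equal out-degrees. The multigraph is strongly connected, because any path can be continued to any other by an edge of length $M$, some edges of length $K$ or $K+1$, and another edge of length $M$.

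An Euler tour gives a two-way infinite path $(y_i)_{i\in\Z}$ and a period $\Pi$ with $y_{i+\Pi}=y_i+\Pi K$. Each path $P$ with at most $R$ edges begins at a fraction $\omega(P)/(KZ)$ of the indices $i\in[0,\Pi-1]$. In particular $y_i$ is uniform modulo $K$, and its next edge has mean length $K$, when $i$ is uniform.

Let $W$ and $V$ be multiples of $\Pi$, with $W$ large in terms of $K$ and $\Pi$, and $V$ large in terms of $W$. Put $L=V+W+5$. The notation $O_K(\cdot)$ allows dependence on $a$, $K$ and $\Pi$ only. For $i\in[0,\Pi-1]$ and $\sigma\in[0,W-1]$, define a \emph{trajectory} $t_0<\dots<t_L$. It starts at $t_0=y_i\bmod K$ and has the edge lengths
\[
\underbrace{K,\dots,K}_{\sigma+1},\ \tfrac K2+2,\ M,\ \underbrace{y_{i+1}-y_i,\ \dots,\ y_{i+V}-y_{i+V-1}}_{V},\ M,\ \tfrac K2+2,\ \underbrace{K,\dots,K}_{W-\sigma}.
\]
This is a path. Since $K/2+2+M=2K$, we have $t_L=t_0+LK$. Call $t$ \emph{deep} if $(W+3)K\le t<(V+3)K$. Choose $(i,\sigma)$ uniformly, and let $F(t)$ be the expected number of $k$ with $t_k<t$.

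\begin{claim}\label{cl:F}
We have $F(t)=t/K+O_K(1/W)$ for $0\le t\le(L+1)K$, with no error term if $(W+3)K\le t\le(V+3)K$. If $t<t'$ are deep and $t'-t\le13K^2$, the trajectory contains both with probability $U(t,t')/(KZ)$.
\end{claim}
\begin{poc}
Extend the trajectory with $\sigma=0$ in both directions by edges of length $K$, and call the result $(\tau_k)_{k\in\Z}$. The trajectory with parameter $\sigma$ is part of its translate by $\sigma K$. Let $\psi(y)$ be the number of $\sigma\in[0,W-1]$ with $y+\sigma K<t$. This is $\lceil(t-y)/K\rceil$, truncated to $[0,W]$. Comparison with the progression $t_0+kK$ gives
\[
F(t)-\frac tK=\frac1W\sum_{k\in\Z}\E\big[\psi(\tau_k)-\psi(t_0+kK)\big].
\]
We have $|\tau_k-t_0-kK|=O_K(1)$ for all $k$. For all but two $k$, the variables $\tau_k$ and $t_0+kK$ have the same mean and are both uniform modulo $K$. For these $k$ the summand vanishes if the truncation is never active, or is always active on the same side. This leaves $O_K(1)$ summands, each of size $O_K(1)$.

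For $(W+3)K\le t\le(V+3)K$, every trajectory follows a translate of $(y_i)$ at time $t$. For fixed $i$, the difference between the numbers of points $t_k$ and $t_0+kK$ below $t$ is then periodic in $\sigma$ with period $\Pi$. So its mean depends only on $t\bmod K$, and not on $W$ or $V$. As it is $O_K(1/W)$ for all $W$, it is zero.

Finally, fix $i$ and let $\sigma$ run over $\Pi$ consecutive values. Then a deep $t$ is matched once with each integer congruent to $t$ modulo $K$ in a period of $(y_i)$. So a given path $P$ from $t$ to $t'$, which has at most $R$ edges, is followed with probability $\omega(P)/(KZ)$.
\end{poc}

\emph{Step 3: random pieces.} Assign $\lfloor q/(\Pi W)\rfloor$ letters to each trajectory. Give the boundedly many remaining letters the trajectory $0,K,\dots,LK$. \emph{Block} $t$ consists of the letters whose trajectory contains $t$. Write down the blocks $t=0,\dots,(L+1)K-1$ one after another, each in an independent uniformly random order.

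By Claim~\ref{cl:F}, block $t$ starts at position $(t+O_K(1/W)+o(1))q/K$. A deep block $t$ has $q/K+O(1)$ letters and lies in round $\lfloor t/K\rfloor$. If $p$ and $p+\Delta$ lie in blocks $t$ and $t'$, then
\begin{equation}\label{eq:scale}
|s-\Delta K/q|<1.1,\qquad\text{where }s=t'-t.
\end{equation}
The first $K$ blocks contain each letter once, and so do the last $K$. By~\eqref{eq:scale}, all links have length between $2q/K$ and $m-2$, and (P2) and (P3) hold. So the word is a piece of length $L$.

Take $J=\lfloor Zq^2/(K^2L)\rfloor\le aq^2$ independent copies. Two positions in different blocks carry the same letter with probability equal to the size of the intersection of the blocks divided by the product of their sizes. This is at most $1.01K/q$. For $\Delta\ge12Kq$ we get $\E N_1(u,\Delta)\le1.2Kq\le0.1\Delta$, and hence $N_1(u,\Delta)\le0.2\Delta$ with high probability.

Let $\Delta<12Kq$. For all but $O_K(W)$ of the positions $p\equiv u\pmod q$, both $p$ and $p+\Delta$ lie in deep blocks $t,t'$. For these, Claim~\ref{cl:F} shows that the probability is $KU(t,t')/(Zq)+o(1/q)$. Let $\overline U$ be the average of $U(t,t')$ over these $p$. Since $L$ is large in terms of $W$, Chernoff's inequality shows that with high probability
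\begin{equation}\label{eq:conc}
\Big|N_1(u,\Delta)-\frac qK\overline U\Big|\le\frac{q}{10K}\qquad\text{for all $u$ and all }\Delta<12Kq.
\end{equation}
Fix an outcome with these properties.

If $j\le2q/K$ or $j\ge m-1$, then $\lambda(u,j)=n_j$, which is consistent with (B1) and (B2). Let $2q/K<j\le m-2$. By~\eqref{eq:scale}, every pair $(t,t')$ in the average has $s\le M+3$. If $s<4$ or $s>M$, then $U(t,t')=0$. Otherwise~\eqref{eq:omega} and~\eqref{eq:scale} give
\[
j-\frac qKU(t,t')=\frac qK\Big(aA(s)+\frac{2b+1}{100}B(t,t')+\theta\Big)\qquad\text{with }1.9\le\theta\le4.1.
\]
Deep blocks are aligned with the rounds. Therefore $B(t,t')\ge1$ for inner types and $B(t,t')=0$ for non-central types. Also $s\ge0.7K$ if $j\ge0.75q$, while $s<0.7K$ if $j\le0.6q$, and $s\le M$ if $j\le(1.5-\eps)q$. Now (B1) and (B2) follow from~\eqref{eq:conc} and the bounds on $A$ and $B$.

For $m<\Delta<12Kq$ we have $s>M$. Claim~\ref{cl:U}, \eqref{eq:scale} and~\eqref{eq:conc} give $N_1(u,\Delta)\le1.35q+0.1\Delta$, and $aq/10$ may be subtracted when $\Delta<1.55q$. This proves (B3).
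\end{proof}

\subsubsection{Spending the remaining non-central tokens}
\begin{lemma}\label{lem:clean}
There is a family of $O(aq^2)$ pieces of length $8$ whose total count $N_2$ has the following properties.
\begin{enumerate}[\upshape(C1),leftmargin=*]
\item $N_2(u,j)\le\lambda(u,j)$ for all types, with equality for non-central types. For inner types, $N_2(u,j)=O(aq)$.
\item $N_2(u,\Delta)=O(aq)$ for $\Delta>m$, and $N_2(u,\Delta)\le aq/20$ for $m<\Delta<1.55q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: chains.} Call a remaining token \emph{short} if its length $j$ is at most $0.6q$. For each short token choose $j^-,j^+\in[m+1-j,m]$ uniformly and independently. Request a token of length $j^-$ that ends at the offset where the short token starts. Request also a token of length $j^+$ that starts at the offset where it ends. The three tokens form a \emph{triple chain} with four positions, and $j^\pm\ge0.9q$.

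Each short type has at most $\min\{j,\eps q\}$ tokens, and
\[
S:=\sum_{j\le0.6q}\frac{\min\{j,\eps q\}}{j}\le\sum_{j\le0.6q}\sqrt{\eps q/j}\le2\sqrt\eps\,q.
\]
A given type is requested at most $2S$ times in expectation.

Next fix $(u,\Delta)$, and count the pairs of non-consecutive positions of triple chains that start at offset $u$ and have lag $\Delta$. For a pair spanning two tokens, once we know which two, the length $j$ determines the short type, and the probability is at most $1/j$. For a pair spanning all three, each $j$ allows at most $j$ short types, and the probability is at most $1/j^2$. So the expected count is at most $3S$.

By Chernoff's inequality we may fix the choices so that all these numbers are at most $7\sqrt\eps\,q\le aq/20$. By (B1) all requests can be granted, and at least $aq/20$ tokens remain of each type with $j\ge0.75q$. Every non-central token that is still unused is declared a \emph{single chain}.

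There are $O(\eps q^3)$ triple chains. There are $\Omega(aq^3)$ single chains of advance $0$, and $\Omega(aq^3)$ of advance $2$. By (B2), each offset occurs in $O(aq^2)$ chains.

\emph{Step 2: bundles.} To \emph{place} a chain is to choose the round of its first position, which turns its tokens into links. A \emph{bundle} is a set of chains placed on disjoint positions of the rounds $1,\dots,7$ such that, for each $r$,
\begin{equation}\label{eq:bal}
\#\{\text{links inside round }r\}=\#\{\text{links from round $r-1$ to round }r+1\}.
\end{equation}
Place each triple chain so that it starts in round $2$. It then ends by round $6$. Cancel each of its links of advance $0$ or $2$ by a suitably placed single chain of advance $2$ or $0$, respectively. This can be done greedily. Indeed, $\Omega(aq^3)$ single chains of each kind stay available, and only $O(aq^2)$ of them would hit an occupied position of the bundle.

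By (I2), the unused single chains of advance $0$ and of advance $2$ are now equally numerous. Pair them up, placing the first in round $2$ and the second from round $1$ to round $3$. Each single chain of advance $1$ forms a bundle alone, starting in round $1$.

We have $O(aq^3)$ bundles. Each has at most $10$ positions and meets $O(aq^2)$ others. Colour them greedily and split the large colour classes. This gives $O(aq^2)$ classes, each consisting of at most $q/1000$ disjoint bundles.

\emph{Step 3: completion.} Fix a class and $r\in[0,7]$. Let $X_r$ be the set of positions in round $r$ at which no chain link starts. Let $Y_r$ be the set of positions in round $r+1$ at which no chain link ends. By~\eqref{eq:bal} for $r$ and $r+1$, we have $|X_r|=|Y_r|$, and this number is at least $0.99q$.

Cut both sets in the same way into $100$ consecutive groups of nearly equal size. Join corresponding groups by independent uniformly random bijections. A new link changes the offset by at most $q/50+1$, so it is inner. All links together form $q$ disjoint paths from round $0$ to round $8$ that cover every position. Give each path its own letter.

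A link adjacent to a new link is longer than $0.6q$, so the two have total length at least $1.55q$. Consecutive links in a triple chain have total length greater than $m$ by construction. Hence we have obtained a piece.

Fix positions $p<p'$. We claim that they are joined by a path containing a new link with probability at most $200/q$. The end $h$ of the last new link of such a path is determined by $p'$; say $h\in Y_r$. Given the earlier bijections, the path from $p$ reaches at most one position of $X_r$. This position is joined to $h$ with probability at most $200/q$, as claimed.

The classes are completed independently. By Chernoff's inequality we may assume that such pairs contribute $O(aq)$ to each $N_2(u,\Delta)$. They contribute only to inner types and to lags $\Delta\ge1.55q$. All other pairs lie inside a chain and were counted in Step 1. Since $O(aq)\le q/600$, both (C1) and (C2) follow.
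\end{proof}

\subsubsection{Closing the track}
The last round of the track must equal the first. The next lemma achieves this with tokens that can be set aside in advance.

\begin{lemma}\label{lem:fix}
There are $T_0=O(\log^2q)$ and a multiset $\mathcal F$ of inner types with the following property. Every permutation of $[0,q-1]$ is a product of $T_0$ inner permutations whose links have, altogether, exactly the types in $\mathcal F$.
\end{lemma}

\begin{proof}
Cut $[0,q-1]$ into intervals of size $\lfloor q/40\rfloor$, the first possibly shorter. Sweep from left to right, permuting the union of two neighbouring intervals at each stage. One sweep can bring all items destined for the last interval to their places. So a fixed sequence of $O(1)$ such unions suffices to realize every permutation. On each union use Batcher's sorting network~\cite{Batcher}, which has depth $O(\log^2q)$. We obtain fixed inner involutions $\mu_1,\dots,\mu_h$, with $h=O(\log^2q)$, such that every permutation can be written as $\sigma_1\cdots\sigma_h$, where $\sigma_i$ is a product of some of the transpositions of $\mu_i$. The involutions $\sigma_i$ and $\sigma_i\mu_i$ together have the same link types as $\id$ and $\mu_i$ together.

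By a theorem of Ore~\cite{Ore}, every even permutation is a commutator $\alpha\beta\alpha^{-1}\beta^{-1}$ in the symmetric group. Expand $\alpha$ and $\beta$ as above, and their inverses by reversing the order. For each of the $2h$ factors $\sigma_i$ of $\alpha$ and $\beta$, append two consecutive copies of $\sigma_i\mu_i$. The product is unchanged. The link types are now those of $4h$ copies of $\id$ and four copies of each $\mu_i$, whatever $\alpha$ and $\beta$ were.

Finally, the triples $\id,(0\,1\,2),(0\,2\,1)$ and $(0\,1),(0\,2),(1\,2)$ have the same link types, and their products have opposite signs. Appending one of them gives every permutation, with $T_0=8h+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
Call the pieces of Lemmas~\ref{lem:bulk} and~\ref{lem:clean} \emph{long}. Remove their tokens from the supply. Remove also $\mathcal F$ and the tokens of $\gamma$ and of six copies of $\id$. By (B1), (B2) and (C1) this is possible, and all remaining tokens are central. Each type has at most $q/250$ of them, and each inner type has at least $q/700$.

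View a token as an edge from its starting offset to its ending offset. By (I1) we get a regular bipartite multigraph, of some degree $G\ge q^2/14000$. By K\H{o}nig's theorem it splits into $G$ permutations, each of which is a piece of length $1$. If $\Lambda$ is the total length of the long pieces, then (I1) also gives $\Lambda+G+T_0=d_q-7$.

There are $O(aq^2)\le G-L$ long pieces, and $1\le T-T_0\le\Lambda+G$. So we can form a row of total length $T-T_0$ from some long pieces and at most $G$ \emph{slots} of length $1$, with a slot after every long piece. Indeed, the first $r$ long pieces may be combined with any number of slots in $[r,G]$, and these choices cover every total length up to $\Lambda+G$.

Fill the slots with permutations drawn at random, without replacement, from our $G$ permutations, and glue the row. Then glue on $T_0$ permutations from Lemma~\ref{lem:fix}, chosen to make the last round equal to the first. Rename the letters so that this round is $z$. We obtain a piece $w$ of length $T$. No token is spent twice, so~\eqref{eq:T1} follows from $n_j\le j-1$.

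Fix $u$ and $m<\Delta\le2q^2$, and consider the pairs $(p,p+\Delta)$ counted by $N_w(u,\Delta)$. At most $T_0$ of them end in the closing part. At most $N_1(u,\Delta)+N_2(u,\Delta)$ lie inside a long piece. Call the others \emph{crossing}. A crossing pair has, strictly between its two rounds, a round at which two members of the row were glued. Hence $\Delta\ge1.8q$ by (P3), and both rounds of some slot lie in the interval of rounds spanned by the pair.

\begin{claim}
With high probability, for every such $u$ and $\Delta$ there are at most $\Delta/50$ crossing pairs.
\end{claim}
\begin{poc}
Let $\Delta\ge1.8q$. Assign each candidate $p\equiv u\pmod q$ to the last slot spanned by $(p,p+\Delta)$. A slot receives at most $\min\{L+1,\Delta/q+1\}$ positions. Whether $w_p=w_{p+\Delta}$ depends only on that slot and on the at most $2q+1$ slots before it. Given those earlier slots, the event says that the permutation in the slot maps one specified offset to another.

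Split the slots into four runs of at most $\lceil G/4\rceil$ consecutive slots. For a given run, expose the $2q+1$ slots preceding it, or as many as exist, and then its own slots in order. At least $G/2$ permutations are unexposed at all times. So each event has conditional probability at most $(q/250)/(G/2)$. The conditional expectations over the run therefore add up to at most
\[
\Big\lceil\frac G4\Big\rceil\Big(\frac\Delta q+1\Big)\frac q{125G}\le\frac\Delta{300}.
\]
By Chernoff's inequality and a union bound, each run contributes at most $\Delta/200$.
\end{poc}

Fix such an outcome. For $m<\Delta<1.55q$, (B3) and (C2) give
\[
N_w(u,\Delta)\le\Delta-aq/10+aq/20+T_0\le(1-a/40)\Delta.
\]
For $1.55q\le\Delta\le2q^2$ they give, together with the claim,
\[
N_w(u,\Delta)\le0.975\Delta+O(aq)+0.02\Delta+T_0\le0.999\Delta.
\]
Thus~\eqref{eq:T2} holds with $c=a/40$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
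For large $q$, a single window of $\lfloor3q/2\rfloor$ consecutive vertices is the only obstruction to the radio gracefulness of $K_q^d$. This has a consequence for the codes from which the method came. A function-correcting code for the Hamming weight appends redundancy to each message in $\Z_q^k$, so that messages of different weights have encodings at distance at least $2t+1$. At least $2t$ symbols are needed, since two messages of different weights can be at distance $1$.

For large $q$ and $k\ge3q/2$, exactly $2t$ symbols suffice if and only if $16t<9(q-1)^2$. For sufficiency, append $\xx_i$ to every message of weight $i$, where $(\xx_i)$ is a periodic sequence in $\Z_q^{2t}$ satisfying~\eqref{eq:graceful}. Such a sequence is obtained by deleting coordinates from a cyclic graceful ordering of $\Z_q^{d_q}$. For necessity, apply the count of Section~\ref{sec:lower} to the redundancy vectors of the messages $0^{k-i}1^i$ with $0\le i<\lfloor3q/2\rfloor$.

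Two problems remain open. The first is whether Theorem~\ref{thm:suff} holds for every $q$. The value $d_2=1$ is trivially attained, and $d_3=4$ is attained by~\cite{Kohen}. The next values are $d_4=10$ and $d_5=17$. The second is to find the asymptotics of $\rn(K_q^d)$ when $d/d_q$ is bounded and larger than $1$, where the rounding in Theorem~\ref{thm:rn} can cost a factor of up to about $2$.

\begin{thebibliography}{99}
\bibitem{Batcher} K.~E. Batcher. Sorting networks and their applications. \emph{Proc. AFIPS Spring Joint Computer Conference}, 32:307--314, 1968.
\bibitem{CEHZ} G.~Chartrand, D.~Erwin, F.~Harary, and P.~Zhang. Radio labelings of graphs. \emph{Bull. Inst. Combin. Appl.}, 33:77--85, 2001.
\bibitem{DNW} J.~DeVito, A.~Niedzialomski, and J.~Warren. Radio number of Hamming graphs of diameter 3. \emph{Theory Appl. Graphs}, 9(2), Article 10, 2022.
\bibitem{GXZZ} G.~Ge, Z.~Xu, X.~Zhang, and Y.~Zhang. Optimal redundancy of function-correcting codes. arXiv preprint, February 2025.
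\bibitem{Hale} W.~K. Hale. Frequency assignment: theory and applications. \emph{Proc. IEEE}, 68:1497--1514, 1980.
\bibitem{HPB} A.~P. Hiltgen, K.~G. Paterson, and M.~Brandestini. Single-track Gray codes. \emph{IEEE Trans. Inform. Theory}, 42:1555--1561, 1996.
\bibitem{KT} R.~Khennoufa and O.~Togni. The radio antipodal and radio numbers of the hypercube. \emph{Ars Combin.}, 102:447--461, 2011.
\bibitem{Knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~4A}. Addison-Wesley, 2011.
\bibitem{Kohen} N.~Kohen. Consecutive radio labeling of Hamming graphs. arXiv:2010.08904, 2020.
\bibitem{LBWY} A.~Lenz, R.~Bitar, A.~Wachter-Zeh, and E.~Yaakobi. Function-correcting codes. \emph{IEEE Trans. Inform. Theory}, 69:5604--5618, 2023.
\bibitem{N12} A.~Niedzialomski. Cartesian powers of graphs and consecutive radio labelings. arXiv:1212.1977, 2012.
\bibitem{N16} A.~Niedzialomski. Radio graceful Hamming graphs. \emph{Discuss. Math. Graph Theory}, 36:1007--1020, 2016.
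\bibitem{NN} A.~Niedzialomski and R.~Niedzialomski. On radio graceful Hamming graphs of any diameter. \emph{Discrete Math. Appl.}, 34:283--290, 2024.
\bibitem{Ore} O.~Ore. Some remarks on commutators. \emph{Proc. Amer. Math. Soc.}, 2:307--314, 1951.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.
\end{thebibliography}
\end{document}
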